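\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\s}{\mathfrak s}
\newcommand{\spinc}{spin$^c$}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Smooth and almost complex embeddings of rational balls]{Smooth and almost
complex embeddings of rational balls in the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct new infinite families of rational homology balls $B_{p,q}$,
including disjoint triples, which embed in $\CP^2$ smoothly but not
symplectically. We determine exactly which $B_{p,q}$ embed when $p$ is an odd
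prime power and $q^2\equiv-1\pmod p$, and show that outside one explicit family,
a ball with an almost complex embedding has a symplectic one. We also prove
Koll\'ar's conjectured bound of three for almost complex embeddings, and more
generally for almost complex orbifolds with cyclic singularities.
\end{abstract}

\maketitle

\section{Introduction}

For coprime $p$ and $q$, let $B_{p,q}$ be the rational homology ball which
smooths the singularity $\frac1{p^2}(1,pq-1)$. It depends only on $p$ and on
$\pm q$ modulo $p$, and $B_{1,q}$ is the $4$-ball. A solution in positive
integers of the Markov equation
\begin{equation}\label{eq:Mkv}
p^2+b^2+c^2=3pbc
\end{equation}
gives a degeneration of $\CP^2$ to $\PP(p^2,b^2,c^2)$, and hence three disjoint
symplectically embedded balls. One of them is $B_{p,q}$ with
$qc\equiv\pm3b\pmod p$. Following work of Hacking and Prokhorov \cite{hp}, Evans
and Smith \cite{es} proved that no other balls $B_{p,q}$, or disjoint unions of
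them, embed symplectically. Unless stated otherwise, our embeddings are smooth
and preserve orientation.

Owens \cite{ow} found the first balls $B_{p,q}$ which embed only smoothly, with
$p$ and $q$ consecutive odd-indexed Fibonacci numbers, and showed that no two of
them embed disjointly. To describe later work, let $\F_t$ be the set of balls
$B_{p,q}$ for which there are coprime positive integers $b,c$ with
\begin{equation}\label{eq:Ft}
p^2=b^2+c^2+tpbc
\end{equation}
and $qc\equiv\pm tb\pmod p$. Such a ball has $q^2\equiv-t^2\pmod p$, and Owens'
examples lie in $\F_1$. Lisca and Parma \cite{lp1,lp3} embedded three families:
the Markov balls, all of $\F_1$, and a family in which $p$ is a Fibonacci
number. Golla and Owens \cite{go} added a large family of triples with the
opposite orientation. Obstructions for other types of lens space were worked out
by Carfora \cite{ca}.

Let $P_0=0$, $P_1=1$, $P_{n+1}=2P_n+P_{n-1}$ be the Pell numbers.

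\begin{maintheorem}\label{thm:emb}
The following disjoint unions embed in $\CP^2$:
\begin{enumerate}
\item[(a)] $B_{2,1}\sqcup B$, for every $B\in\F_2$;
\item[(b)] $B_{2,1}\sqcup B_{P_m,q}\sqcup B_{P_n,q'}$, for all coprime odd
$m,n\ge1$, where
\[
qP_n^2\equiv P_{m+2n}\pmod{P_m},\qquad q'P_m^2\equiv P_{2m+n}\pmod{P_n}.
\]
\end{enumerate}
\end{maintheorem}

For example, $\F_2$ contains $B_{2n^2+2n+1,\,4n+2}$ for all $n\ge1$. Markov
balls have $q^2\equiv-9\pmod p$, so a ball in $\F_2$ with $p>5$ has no
symplectic embedding. It also lies outside the families of \cite{lp3} unless $p$
is a Fibonacci number. For $m,n>1$ and $|m-n|>2$, part (b) gives triples such as
$B_{2,1}\sqcup B_{5,1}\sqcup B_{169,27}$. As far as we know these are the first
triples of positively oriented balls $B_{p,q}$ in $\CP^2$ that do not come from
\eqref{eq:Mkv}. Golla and Owens also construct embeddings in homotopy $\CP^2$s,
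and those examples may overlap with ours.

We turn to converse statements. Let $\s_B$ be the \spinc\ structure of the
complex structure on $B=B_{p,q}$, and let $h$ generate $H^2(\CP^2)$. An
embedding of $B$ has \emph{type $\kappa$}, for $\kappa$ odd, if the \spinc\
structure with $c_1=\kappa h$ restricts to $\s_B$ or to its conjugate. Every
embedding has a type, well defined up to sign modulo $2p$. An embedding is
\emph{almost complex} if the complex structure of $B$ extends to an almost
complex structure on $\CP^2$. Such an embedding has type $3$.

\begin{maintheorem}\label{thm:class}
Let $p\ge2$.
\begin{enumerate}
\item[(a)] The ball $B_{p,q}$ has an embedding of type $1$ if and only if it
belongs to $\F_1$. If $p$ is an odd prime power and $q^2\equiv-1\pmod p$, then
$B_{p,q}$ embeds in $\CP^2$ if and only if it belongs to $\F_1$.
\item[(b)] If $B_{p,q}$ has an embedding of type $3$, then either it embeds
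symplectically, or \eqref{eq:Ft} with $t=3$ has a solution in positive integers
$b,c$.
\end{enumerate}
\end{maintheorem}

The first exceptional values in (b) are $p=10,73,74,109$. Lisca and Parma
\cite{lp2,lp3} had shown that an almost complex embedding implies a symplectic
one for the balls that they constructed.

Koll\'ar's topological Bogomolov--Miyaoka--Yau conjecture \cite{ko} predicts
that a compact $4$-manifold with $H_1=0$ and $H_2\cong\zz$, bounded by lens
spaces, has few boundary components. In particular it would allow at most three
disjoint balls $B_{p,q}$ in $\CP^2$.

\begin{maintheorem}\label{thm:three}\leavevmode
\begin{enumerate}
\item[(a)] Let $X$ be a closed almost complex $4$-orbifold with isolated cyclic
singularities, whose smooth locus has $H_1=0$ and $H_2\cong\zz$. Then $X$ has at
most three singular points.
\item[(b)] If $k$ balls $B_{p_i,q_i}$ with $p_i\ge2$ are disjointly embedded in
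$\CP^2$, each with type $\kappa$, then $k\le(\kappa^2+3)/4$.
\end{enumerate}
\end{maintheorem}

So no two embeddings of type $1$ are disjoint, and at most three almost complex
embeddings are. The bound in (a) is attained by weighted projective planes. For
projective surfaces, (a) is the cyclic case of the algebraic Montgomery--Yang
problem, settled recently by Jo, Park and Park \cite{jpp} after reductions by
Hwang and Keum. Our proof is different and does not use the orbifold
Bogomolov--Miyaoka--Yau inequality. Part (a) also answers the symplectic
Montgomery--Yang problem of Jo and Park \cite[Question 1.9]{jp} when the
singularities are cyclic.

We do not determine all the balls $B_{p,q}$ that embed in $\CP^2$, and we do not
prove Koll\'ar's bound for embeddings of arbitrary type. Remark~\ref{rem:limits}
shows that the lattice obstruction we use can neither give that bound nor remove
the exceptions in Theorem~\ref{thm:class}(b). A paper on obstructions is
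announced in \cite{go}; we have not seen it.

\section{Smooth embeddings}\label{sec:emb}

In this section we prove Theorem~\ref{thm:emb}. We start with two descent
arguments of Markov type.

\begin{lemma}\label{lem:descent}
Let $x,y,z,t$ be positive integers.
\begin{enumerate}
\item[(i)] If $(x+y+z)^2=9xyz$, then $x,y,z$ are the squares of a solution of
\eqref{eq:Mkv}.
\item[(ii)] If $(x-y-z)^2=t^2xyz$, then the moves
\[
x\mapsto(y+z)^2/x,\qquad y\mapsto(x-z)^2/y,\qquad z\mapsto(x-y)^2/z
\]
lead through positive integer solutions to one of the form $(x,t^2x^2,x)$ or
$(x,x,t^2x^2)$. If $x$ is a square then so are $y$ and $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each move exchanges the two roots of a monic quadratic, and preserves the square
class of the variable that it changes.

In (i), take $x\ge y\ge z$. If $x>y+z$, then $x\mapsto(y+z)^2/x$ gives a smaller
solution. Otherwise, since $(x+y+z)^2/x$ is decreasing for $x\le y+z$, we have
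$9yz\le(2y+z)^2/y\le9y$. This forces $x=y=z=1$.

In (ii), if $x=y$ or $x=z$ then the solution has the stated form. If not, the
move in a largest variable decreases it. This is clear for $y$ and $z$. If $x$
is the largest then $x>y+z$, since otherwise $(x-y-z)^2<\min(y,z)^2\le xyz$. The
last assertion holds at the end of the descent, and so it holds throughout.
\end{proof}

The construction uses Symington's nodal trade \cite{sy} with both orientations.
Our changes of arcs correspond to the Hurwitz moves of \cite{lp3}, and the node
of weight $-4$ plays the part of the balls with $\gcd(p,q)=2$ in \cite{go}.

On $V_n=\{xy=z^n\}\subset\mathbb C^3$, the map $(|x|^2-|y|^2,|z-1|)$ is a torus
fibration over a half-plane, with a circle collapsing over the boundary. Its
single singular fibre, or \emph{node}, contains the origin and has monodromy the
$n$th power of a Dehn twist. The other fibres are orbits of locally defined
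torus actions. Outside a compact set the fibration may be matched with the toric
one on $V_n$; see \cite{sy,ev}. We give this node \emph{weight} $n$, or weight
$-n$ if the orientation of $V_n$ is reversed.

Fix $t\ge1$ and let $Z=\PP(1,1,t^2)$. Its first two torus-fixed points are each
modelled equivariantly on both $V_1$ and $\overline{V_1}$, and the third on
$\overline{V_{t^2}}$. Choose signs $\delta_1,\delta_2$ and put $\delta_3=-1$.
Nodal trades then give a fibration of $Z$ over a disk, with three nodes of
weights $(n_1,n_2,n_3)=(\delta_1,\delta_2,-t^2)$.

Join the nodes to the boundary of the disk by disjoint arcs. Let $N_i$ be the
preimage of a small neighbourhood of the $i$th arc, and let $\gamma_i$ be the
vanishing cycle. The complement of $N_1\sqcup N_2\sqcup N_3$ carries a torus
action with quotient a hexagon. Let $u_i\in\zz^2$ be the primitive class that
collapses over the side opposite the $i$th arc. We call a triple $(x_1,x_2,x_3)$
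of pairwise coprime positive integers \emph{realised} if, for some choice of
arcs, $|u_j\wedge u_l|=x_i^2$ whenever $\{i,j,l\}=\{1,2,3\}$. Arcs running back
to the original corners realise $(1,1,t)$.

\begin{lemma}\label{lem:mut}
Suppose that $(x_1,x_2,x_3)$ is realised, and put
$x_i'=|x_j^2+\delta_ix_l^2|/x_i$. If $x_i'\ne0$, then the triple obtained by
replacing $x_i$ with $x_i'$ is realised. If $\delta_i=1$, then
$N_i\cong B_{x_i,q}$, where $qx_l^2\equiv\pm x_i'\pmod{x_i}$.
\end{lemma}

\begin{proof}
The monodromy takes $u_j$ to $\pm u_l$, so $x_i^2=|n_i|(u_j\wedge\gamma_i)^2$.
Hence each $N_i$ has the rational homology of a point, and their complement is
positive definite. Coning off its boundary components gives
$\PP(x_1^2,x_2^2,x_3^2)$ with its complex orientation.

Choose signs so that $\sum x_i^2u_i=0$, with $u_j\wedge u_l=x_i^2$ when
$(i,j,l)$ is in cyclic order. The monodromy relation now reads
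\[
u_l=\pm\bigl(u_j+n_i(u_j\wedge\gamma_i)\gamma_i\bigr),
\]
as one checks in $V_1$. Taking the wedge product with $u_j$ shows that the sign
is $\delta_i$. Therefore $u_j-\delta_iu_l=\pm x_i\sqrt{|n_i|}\,\gamma_i$.

Replace the $i$th arc by one which crosses the hexagon to the opposite side.
This leaves $x_j$ and $x_l$ unchanged, and changes $x_i$ to
\[
\sqrt{|n_i|}\,|\gamma_i\wedge u_i|=|(u_j-\delta_iu_l)\wedge u_i|/x_i=x_i'.
\]
If this is nonzero, it is coprime to $x_j$ and $x_l$.

If $\delta_i=1$, then $N_i$ is $S^1\times B^3$ with a $2$-handle attached along
$\gamma_i$, with framing $-1$ relative to the torus fibre. This is the standard
description of some $B_{x_i,q}$; see \cite[Lemma 2.1]{go}. Its boundary is the
link of $\frac1{x_i^2}(x_j^2,x_l^2)$, so
$(\pm x_iq-1)x_l^2\equiv x_j^2\pmod{x_i^2}$. This gives the formula for $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emb}]
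The smooth locus of $\PP(1,1,4)$ is diffeomorphic to a tubular neighbourhood of
a conic, which is the complement of $B_{2,1}$ in $\CP^2$. Since $N_1$ and $N_2$
avoid the singular point, it suffices to realise suitable triples with $t=2$.

For (a) we allow any $t$, and take $(\delta_1,\delta_2)=(1,-1)$. Let $b,c$ be
coprime and satisfy \eqref{eq:Ft}, so that $p,b,c$ are pairwise coprime. The
moves of Lemma~\ref{lem:descent}(ii), applied to $(p^2,b^2,c^2)$, are the
squares of the moves of Lemma~\ref{lem:mut}. They are involutions and preserve
coprimality. After exchanging $b$ and $c$ if necessary, they therefore connect
$(p,c,b)$ to $(1,1,t)$. So $(p,c,b)$ is realised. Since $(b^2+c^2)/p=p-tbc$, we
have $N_1\cong B_{p,q}$ with $qc\equiv\pm tb\pmod p$.

For (b) take $(\delta_1,\delta_2)=(1,1)$. For odd $m<n$, Catalan's identity
gives
\[
P_{n+m}P_{n-m}=P_n^2-P_m^2,\qquad P_nP_{n'}=P_m^2+P_{n-m}^2,
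\]
where $n'=|n-2m|<n$. Thus Lemma~\ref{lem:mut} connects the triples
\[
(P_m,P_n,P_{n+m}),\qquad(P_m,P_n,P_{n-m}),\qquad(P_m,P_{n'},P_{n-m}),
\]
and $n-m=m\pm n'$. The first two entries play symmetric roles. By induction on
$m+n$, starting from $(P_1,P_1,P_2)=(1,1,2)$, all these triples are realised
when $m$ and $n$ are coprime. The values of $q$ and $q'$ follow from
$P_m^2+P_{m+n}^2=P_nP_{2m+n}$ and the same identity with $m,n$ exchanged.
\end{proof}

Taking $t=1$ recovers the embeddings of $\F_1$ from \cite{lp3}. We need to know
their type. The canonical \spinc\ structure on a lens space is preserved, up to
conjugation, by orientation-preserving diffeomorphisms \cite{bo}, and $\s_B$ is
the only \spinc\ structure on $B$ which extends it.

\begin{lemma}\label{lem:type1}
Each ball in $\F_1$ has an embedding of type $1$.
\end{lemma}

\begin{proof}
Take $t=1$ above. The complement of the $N_i$ is the smooth part of
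$\PP(p^2,b^2,c^2)$. Its second cohomology is generated by $\mathcal O(1)$, and
$h$ restricts to $\mathcal O(\pm pbc)$. Twisting the canonical \spinc\ structure
by $\mathcal O(-p^2)$ does not change it on $\partial N_1$. The twisted
structure has determinant $\mathcal O(b^2+c^2-p^2)=\mathcal O(-pbc)$, so it is
the restriction of one with $c_1=\pm h$.
\end{proof}

\section{An obstruction from Donaldson's diagonalisation theorem}\label{sec:obst}

In this section we prove Theorem~\ref{thm:class}. Let $B=B_{p,q}$ be embedded in
$\CP^2$, with $p>q\ge1$, and let $M$ be its complement. Let $C$ be the
positive-definite plumbing bounded by $\partial B$. Its weights are given by
\[
\frac{p^2}{p^2-pq+1}=[a_1,\dots,a_r],\qquad a_i\ge2,
\]
and its lattice $\Lambda$ has a basis of \emph{vertices} $v_1,\dots,v_r$, with
$v_i\cdot v_i=a_i$, $v_i\cdot v_{i+1}=-1$ and all other products zero. Such a
string is obtained from $[2,2,2]$ by repeatedly appending a $2$ at one end and
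adding $1$ at the other. Hence $r\ge3$ and
\begin{equation}\label{eq:sum}
a_1+\dots+a_r=3r-3.
\end{equation}

Owens \cite[Lemma 3.1 and Proposition 3.2]{ow} proved the following, using
Donaldson's theorem \cite{don}. We have $H_1(M)=0$, and the lattice of $M\cup C$
is $\zz^{r+1}$. A generator $w$ of $H_2(M)$ is primitive in $\zz^{r+1}$, with
$w\cdot w=p^2$. Every unit vector pairs nontrivially with both $w$ and
$\Lambda$. Comparing determinants gives $\Lambda=w^\perp$. Since $H_1(M)=0$, the
map $H^2(\CP^2)\to H^2(B)=\zz/p$ is onto, so the embedding has some type
$\kappa$.

We refine this with a characteristic vector. For $\kappa=3$ this refinement is
the constraint introduced for projective surfaces in \cite[Theorem 1.3]{jpp}.

\begin{lemma}\label{lem:char}
For a suitable sign of $w$, there is a characteristic vector $c_0\in\zz^{r+1}$
with
\[
c_0\cdot w=\kappa p,\qquad c_0\cdot v_1=a_1,\qquad
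c_0\cdot v_i=a_i-2\quad(i>1).
\]
\end{lemma}

\begin{proof}
The standard contact structure on $\partial B$ has a symplectic cap which is a
neighbourhood of a chain of symplectic spheres $S_0,\dots,S_r$ with squares
$1,1-a_1,-a_2,\dots,-a_r$ \cite{li08}. The cap is $\overline C\#\CP^2$, with
vertices $S_1-S_0,S_2,\dots,S_r$. By adjunction, $-c_1$ takes the values
$a_1,a_2-2,\dots,a_r-2$ on them. The resulting \spinc\ structure on $C$ agrees
on the boundary with the restriction to $M$ of one with $c_1=\pm\kappa h$. Glue
them, and note that $h(w)=\pm p$.
\end{proof}

For $0\le j\le r$ put
\[
c_j=c_0-2(v_1+\dots+v_j),\qquad y=(c_0+c_r)/2.
\]
All the $c_j$ have the same norm, because $c_{j-1}\cdot v_j=a_j$. The vector $y$
pairs to $1$ with $v_1$, to $-1$ with $v_r$, to $0$ with the other vertices, and
to $\kappa p$ with $w$.

Let $\alpha_i$ and $\beta_i$ be the determinants of the strings
$(a_1,\dots,a_{i-1})$ and $(a_{i+1},\dots,a_r)$. The $\alpha_i$ strictly
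increase from $1$ to $pq+1$, and the $\beta_i$ strictly decrease from $p^2-pq+1$
to $1$. They satisfy the same recurrence, so
$\beta_i\equiv(1-pq)\alpha_i\pmod{p^2}$. The inverse Gram matrix of $\Lambda$
has entries $\alpha_i\beta_j/p^2$ for $i\le j$. Decomposing vectors along
$\Lambda$ and $w$, we get
\begin{equation}\label{eq:gram}
p^2\,z\cdot z'=(z\cdot w)(z'\cdot w)+
\sum_{i,j}(z\cdot v_i)(z'\cdot v_j)\,\alpha_{\min(i,j)}\beta_{\max(i,j)}
\end{equation}
for all $z,z'\in\zz^{r+1}$. Write $\alpha(z)=\sum(z\cdot v_i)\alpha_i$ and
$\beta(z)=\sum(z\cdot v_i)\beta_i$. Taking $z'=y$ gives
\begin{equation}\label{eq:lin}
p^2\,y\cdot z=\kappa p\,(z\cdot w)+\beta(z)-\alpha(z),
\end{equation}
and reducing this modulo $p^2$ gives
\begin{equation}\label{eq:cong}
\kappa\,(z\cdot w)\equiv q\,\alpha(z)\pmod p.
\end{equation}
With $z=y$, equation \eqref{eq:lin} says that $y\cdot y=\kappa^2+1$. Now
$\sum v_i$ is orthogonal to $y$, and has norm $r-1$ by \eqref{eq:sum}. Hence
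\begin{equation}\label{eq:norm}
c_j\cdot c_j=(r+1)+\kappa^2-1\qquad\text{for all }j.
\end{equation}
Finally choose $z$ with $z\cdot w=1$. Then \eqref{eq:gram} gives
$\alpha(z)^2\equiv-1\pmod p$, so by \eqref{eq:cong},
\begin{equation}\label{eq:kappa}
\kappa^2\equiv-q^2\pmod p.
\end{equation}

By a \emph{coordinate} we mean an element $e$ of an orthonormal basis of
$\zz^{r+1}$, whose sign we are free to change. We write $z_e=z\cdot e$, and say
that $e$ \emph{meets} $v_i$ if $v_i\cdot e\ne0$. Put
$\wt(e)=\sum_i(v_i\cdot e)^2\ge1$. For distinct coordinates, write $e\prec f$ if
$i\le j$ whenever $e$ meets $v_i$ and $f$ meets $v_j$. In this case
\eqref{eq:gram} becomes
\begin{equation}\label{eq:rank1}
w_ew_f=-\alpha(e)\beta(f).
\end{equation}
Call $f$ an \emph{interval} if $y_f=\pm1$ and $f$ meets exactly two vertices,
with pairings $1$ and $-1$. The next lemma shows that very little of the
embedding is needed to produce a Diophantine equation.

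\begin{lemma}\label{lem:key}\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $\wt(e)=1$ and $y_e=0$, and that $e$ meets $v_i$. Then
$p^2=b^2+c^2+\kappa pbc$ and $qc\equiv\pm\kappa b\pmod p$, where $b=|w_e|$ and
$c=\min(\alpha_i,\beta_i)$.
\item[(ii)] Suppose that $\kappa=3$ and $e\prec f\prec g$, where $f$ is an
interval. Then the conclusion of Theorem~\ref{thm:class}(b) holds.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $v_i\cdot e=1$ and $\kappa>0$. Equations \eqref{eq:gram} and
\eqref{eq:lin} give $p^2=w_e^2+\alpha_i\beta_i$ and
$\alpha_i-\beta_i=\kappa pw_e$. So $\alpha_i\beta_i=c(c+\kappa pb)$, and the
congruence follows from \eqref{eq:cong}.

For (ii), recall that $w$ has no zero entries. By \eqref{eq:rank1},
\[
w_f^2=\frac{(w_ew_f)(w_fw_g)}{w_ew_g}=-\alpha(f)\beta(f).
\]
Choose the sign of $f$ so that $s=\alpha(f)$ and $s'=-\beta(f)$ are positive.
Then \eqref{eq:lin} gives
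\[
(y_fp^2+s+s')^2=9p^2ss'.
\]
By Lemma~\ref{lem:descent}, $s=c^2$ and $s'=b^2$ for positive integers $b,c$,
and so $w_f=\pm bc$. If $y_f=1$, then $(p,b,c)$ solves \eqref{eq:Mkv}. In
particular $c$ is coprime to $p$, and \eqref{eq:cong} gives
$qc\equiv\pm3b\pmod p$. Thus $B$ embeds symplectically. If $y_f=-1$, note that
$s+s'\le ss'+1=w_f^2+1\le p^2$. Hence $p^2-b^2-c^2=3pbc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(a)]
One direction is Lemma~\ref{lem:type1}. For the other, let $\kappa=1$. By
\eqref{eq:norm}, all entries of all the $c_j$ are $\pm1$. We may take
$c_0=(1,\dots,1)$, and argue as Lisca does for symplectic fillings \cite{li08}.
The entries of the vertices lie in $\{0,\pm1\}$. By Lemma~\ref{lem:char}, $v_1$
has no negative entry and every other vertex has exactly one. Two vertices
cannot have their negative entries in the same coordinate, since their product
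would then be positive. So there are exactly two coordinates $e,f$ in which no
vertex is negative.

As the entries of $c_r$ are at least $-1$, each of $e,f$ meets just one vertex,
and $y_e=y_f=0$. Say they meet $v_i$ and $v_j$ respectively, with $i\le j$.
Lemma~\ref{lem:key}(i) applies to $e$. Since $\alpha_i\equiv\beta_i\pmod{w_e}$,
it remains to show that $w_e$ and $\alpha_i$ are coprime.

Let $N=\sum n_lv_l$ generate the intersection of $\Lambda$ with the span of $e$
and $f$. Then $N=n_ie+n_jf$, and $n_i,n_j$ are coprime because
$\Lambda=w^\perp$. For $l<j$, the number $N\cdot v_l=a_ln_l-n_{l-1}-n_{l+1}$ is
zero, except that it equals $n_i$ when $l=i$. Hence $n_i=n_1\alpha_i$, and $n_1$
also divides $n_j$. So $|n_i|=\alpha_i$, and similarly $|n_j|=\beta_j$. Now
$n_iw_e+n_jw_f=0$, while $w_ew_f=-\alpha_i\beta_j$ by \eqref{eq:rank1}.
Therefore $|w_e|=|n_j|$, which is coprime to $\alpha_i$. Thus $B\in\F_1$.

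If $p$ is an odd prime power and $q^2\equiv-1\pmod p$, then \eqref{eq:kappa}
gives $\kappa\equiv\pm1\pmod p$ for any embedding. As $\kappa$ is odd, the
embedding has type $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(b)]
Let $\kappa=3$. By \eqref{eq:norm}, each $c_j$ has one entry $\pm3$, and its
other entries are $\pm1$. For $i<j<l$ put
\[
Q_e(i,j,l)=\tfrac14(c_j-c_i)_e\,(c_j-c_l)_e.
\]
The products of the vertices give
\begin{equation}\label{eq:Q}
\sum_eQ_e(i,j,l)=1.
\end{equation}
Since the entries are odd, $Q_e(i,j,l)\ge0$ when $|(c_i-c_l)_e|\le2$. When
$|(c_i-c_l)_e|=4$ we have $Q_e\ge-1$, with equality only if $(c_j)_e$ is the
midpoint. When $|(c_i-c_l)_e|=6$ we have $Q_e\ge-2$.

Let $d$ and $d'$ be the coordinates in which $c_0$ and $c_r$ have entry $\pm3$.
Suppose first that $d=d'$ and $(c_0)_d=(c_r)_d$. Choose $j$ with
$(c_j)_d\ne(c_0)_d$. All the $Q_e(0,j,r)$ are nonnegative. Either $Q_d=9$, or
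$Q_d\ge1$ and the entry $\pm3$ of $c_j$ gives a second positive term. This
contradicts \eqref{eq:Q}. So there are two cases:
\[
\text{(I) } d=d'\text{ and }y_d=0;\qquad
\text{(II) } d\ne d'\text{ and }|y_d|,|y_{d'}|\in\{1,2\}.
\]

\emph{Counting intervals.} We count incidences in the manner of \cite{li07}. Let
$S$ be the set of coordinates $e\notin\{d,d'\}$ with $y_e\ne0$. These have
$y_e=\pm1$, so $|S|=10-\sum_{e\in\{d,d'\}}y_e^2$. For every $e$ we have
$\sum_iv_i\cdot e=(c_0-c_r)_e/2$. It follows that:
\begin{itemize}
\item if $e\in S$, then $e$ is an interval or $\wt(e)\ge4$;
\item if $e\in\{d,d'\}$, then $\wt(e)\ge3-|y_e|$;
\item for all other $e$, $\wt(e)$ is odd and $y_e=0$.
\end{itemize}
If a coordinate of the last kind has weight $1$, we are done by
Lemma~\ref{lem:key}(i). So assume that none does, and let $n$ be the number of
intervals in $S$. By \eqref{eq:sum},
\begin{equation}\label{eq:count}
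6=\sum_e\bigl(3-\wt(e)\bigr)\le n-(|S|-n)+\sum_{e\in\{d,d'\}}|y_e|.
\end{equation}
Put $\mu=3$ in case (I). In case (II), let $\mu-1$ be the number of
$e\in\{d,d'\}$ with $|y_e|=1$. Then \eqref{eq:count} gives $n\ge8>2\mu$ in case
(I), and $n\ge2\mu$ in case (II).

For an interval $f\in S$, the set $J_f=\{j:(c_j)_f\ne(c_0)_f\}$ consists of
consecutive integers in $\{1,\dots,r-1\}$. If $j\in J_f$ then $Q_f(0,j,r)=1$.
The negative terms among the $Q_e(0,j,r)$ sum to at least $1-\mu$. So by
\eqref{eq:Q}, each $j$ lies in at most $\mu$ of the sets $J_f$.

If three of the sets $J_f$ are pairwise disjoint, then Lemma~\ref{lem:key}(ii)
applies. Otherwise there are two integers which together meet every $J_f$. This
forces case (II) with $n=2\mu$. Moreover the two integers $j<j'$ each lie in
exactly $\mu$ of the sets, and no set contains both.

\emph{The case $\mu\ge2$.} Here the bound is attained at $j'$. Thus
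$Q_e(0,j',r)$ equals $1$ for $\mu$ intervals, equals $-1$ for those
$e\in\{d,d'\}$ with $|y_e|=1$, and is zero otherwise. In each of these
situations $|(c_{j'}-c_0)_e|\le2$. So all the $Q_e(0,j,j')$ are nonnegative. But
the $\mu$ intervals with $j\in J_f$ each contribute $1$, contradicting
\eqref{eq:Q}.

\emph{The case $\mu=1$.} Now $|S|=n=2$ and equality holds in \eqref{eq:count},
so $\wt(d)=\wt(d')=1$. Let $d$ meet $v_i$ and $d'$ meet $v_{i'}$. The entry
$\pm3$ of $c_l$ is in coordinate $d$ exactly when $l<i$, and in coordinate $d'$
exactly when $l\ge i'$. So $i\le i'$. If $i=i'$, then one of $d\pm d'$ is
orthogonal to $\Lambda$. This is impossible, since $w$ has $r+1\ge4$ nonzero
entries. Hence $i<i'$, and $c_i$ has its entry $\pm3$ in a coordinate
$f\notin\{d,d'\}$.

All the $Q_e(0,i,r)$ are nonnegative, and $Q_f(0,i,r)=2$ if $f\notin S$.
Therefore $f\in S$, and so $f$ is an interval. For every $l\in J_f$ we have
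$(c_l)_f=\pm3$, so $J_f\subset\{i,\dots,i'-1\}$. Thus $d\prec f\prec d'$, and
Lemma~\ref{lem:key}(ii) completes the proof.
\end{proof}

\begin{remark}\label{rem:limits}
\textup{Let $w$ be a primitive vector of norm $N$ with no zero entries, and
adjoin new coordinates $f_1,\dots,f_{N+2}$. The vectors
\[
f_1-f_2,\quad\dots,\quad f_{N+1}-f_{N+2},\quad f_{N+2}-w
\]
are the vertices of the lattice associated to $B_{N+1,1}$. They are orthogonal
to the old $w^\perp$ and to $w'=w+N\sum f_i$. The vector $w'$ is primitive, has
no zero entries, and has norm $N(N+1)^2$. Starting from $N=1$, we find that any
number of the balls $B_{2,1},B_{5,1},B_{101,1},B_{1020101,1},\dots$, taken in
order, pass the obstruction of \cite{ow} simultaneously.}

\textup{Applying the same formula to $3g$, for a unit vector $g$, gives an
embedding of the lattice of $B_{10,1}$ with orthogonal complement spanned by
$g+3\sum f_i$. The vector $c_0=f_1-f_2-\dots-f_{11}-3g$ satisfies
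Lemma~\ref{lem:char} with $\kappa=3$, although $10$ is not a Markov number.}
\end{remark}

\section{Disjoint embeddings}\label{sec:disj}

In this section we prove Theorem~\ref{thm:three}. The idea is to split a twisted
Euler characteristic into two indices. One is controlled by Donaldson's theorem,
and the other by a theorem of Fintushel and Stern.

Let $X$ be a closed oriented $4$-orbifold with $k\ge1$ isolated cyclic
singularities. Let $M$ be the complement of cone neighbourhoods of these points,
and assume that $H_1(M)=0$ and $H_2(M)\cong\zz$. Then $H^2(M)\cong\zz$ maps onto
$H^2(\partial M)$, so the local groups have pairwise coprime orders. Let $A$ be
the product of these orders. A generator of $H^2(M)$ determines an orbifold line
bundle $L$ with $c_1(L)^2=\pm1/A$, on which every local group acts faithfully.

For an orbifold line bundle $E$, let $\chi^\pm(E)$ be the index of
\[
\Omega^0(E)\oplus\Omega^\pm(E)\longrightarrow\Omega^1(E).
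\]
For the trivial bundle this is $1+b^\pm$. The sum $\chi^+(L)+\chi^-(L)$ is the
index of the de Rham operator twisted by $L$. In Kawasaki's index formula
\cite{ka}, a singular point of order $a$ adds $1/a$ to the orbifold Euler
characteristic. It also contributes $\frac1a\sum_{g\ne1}L(g)=-1/a$, where $L(g)$
is the character of $L$. Hence
\begin{equation}\label{eq:euler}
\chi^+(L)+\chi^-(L)=\chi(M)=3-k.
\end{equation}

Let $\s$ be a \spinc\ structure on $X$ whose positive spinor bundle $W^+$ has a
section which is nonzero at the singular points. Put $z=c_2(W^+)[X]$, the signed
count of zeros of a generic such section. The operator defining $\chi^+(E)$ has
the symbol of the Dirac operator of $\s$ twisted by $(W^+)^*\otimes E$. The
bundles $(W^+)^*$ and $\mathbb C\oplus\det(W^+)^*$ have the same isotropy
representations, and their Chern characters differ by $-c_2(W^+)$. Kawasaki's
formula therefore gives
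\begin{equation}\label{eq:split}
\chi^+(E)=\ind(\s\otimes E)+\ind(\bar\s\otimes E)-z,
\end{equation}
where $\ind$ is the complex index of the Dirac operator.

The following is a well-known orbifold form of Donaldson's theorem.

\begin{lemma}\label{lem:dirac}
If $X$ is positive definite, then every \spinc\ structure on $X$ has
$\ind\ge0$.
\end{lemma}

\begin{proof}
Reverse the orientation, which changes the sign of the index, and choose
oriented complex charts at the singular points. In such a chart the Dirac
operator is the Dolbeault operator of a rank one reflexive sheaf $\mathcal L$.
On the minimal resolution $\pi$, the line bundle
$\widehat{\mathcal L}=\pi^*\mathcal L/\text{torsion}$ satisfies
$\pi_*\widehat{\mathcal L}=\mathcal L$ and $R^1\pi_*\widehat{\mathcal L}=0$
\cite{esn}.

Replacing $\mathcal L$ by $\widehat{\mathcal L}$ does not change the index.
Indeed, by excision it is enough to check this on a projective toric surface
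with the given singularity, where both indices equal $\chi(\mathcal L)$. We
obtain a closed negative-definite manifold with a \spinc\ structure of the same
index. This index is $(c_1^2+b_2)/8$, which is at most $0$ by \cite{don}.
\end{proof}

We use the following case of the main theorem of Fintushel and Stern \cite{fs};
see also \cite[Theorem 2.17]{hk}. Suppose that $X$ is positive definite, and let
$R$ be the formal dimension of the moduli space of self-dual connections on the
$SO(3)$-bundle $L\oplus\mathbb R$. Since $H_1(M)=0$ and $c_1(L)^2<4/A$, their
theorem says that if $R>0$, then the moduli space contains an even number of
reducibles. A reducible is given by a class in $H^2(M)/\pm1$ with the same
square as $c_1(L)$, so here there is exactly one. Thus $R\le0$. On the other
hand $R=-1-2\chi^-(L)$, and so
\begin{equation}\label{eq:FS}
\chi^-(L)\ge0.
\end{equation}

\begin{proposition}\label{prop:bound}
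If $X$ is positive definite, then $k\le3+z$.
\end{proposition}

\begin{proof}
By \eqref{eq:split} and Lemma~\ref{lem:dirac} we have $\chi^+(L)\ge-z$. Combine
this with \eqref{eq:euler} and \eqref{eq:FS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For (a), let $\s$ be the canonical \spinc\ structure. Then $W^+$ has a trivial
summand, so $z=0$. Taking $E$ trivial in \eqref{eq:split} gives
$1+b^+=2\ind(\s)$. Hence $b^+=1$, and Proposition~\ref{prop:bound} applies.

For (b), let $X$ be obtained from $\CP^2$ by replacing each ball with the cone
on its boundary. By \cite[Lemma 3.1]{ow}, the complement $M$ of the balls has
$H_1(M)=0$ and $H_2(M)\cong\zz$. Consider the \spinc\ structure on $\CP^2$ with
$c_1=\kappa h$. On each ball it comes from the complex structure or its
conjugate, and this gives a nowhere vanishing section of $W^+$ over the ball.

Near the boundary of a ball, the complex structure is homotopic to that of the
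singularity which it smooths. So the \spinc\ structure and the section also
extend from $M$ over the cones, without new zeros. Counting zeros in $M$ gives
\[
z=c_2(W^+)[\CP^2]=(\kappa^2-9)/4,
\]
and Proposition~\ref{prop:bound} gives $k\le(\kappa^2+3)/4$.
\end{proof}

\end{document}
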